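\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\Op}{\mathrm{Op}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dd}{\mathrm d}
\newcommand{\Ord}{\mathcal O}

\begin{document}

\title{The Magnetic Berezin Inequality Fails\\ below Order One in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For any magnetic field, the Riesz means of order $\gamma\geq 3/2$ of the Dirichlet magnetic Laplacian are bounded by their phase space approximation. In the plane, constant fields violate this bound for all $\gamma<1$. In odd dimensions, including $d=3$, constant fields obey it on cubes as soon as $\gamma\geq 1/2$. We show that the lower threshold does not survive when the field is allowed to vary: for every $d\geq2$, every $\gamma<1$ and every open set of finite measure, some smooth magnetic field violates the bound. The field can be taken arbitrarily weak and slowly varying on the scale of the Fermi wavelength. The proof constructs a field with a closed orbit whose return map equals the identity to any prescribed order. The resulting cluster of eigenvalues outweighs Landau's diamagnetic correction, which is only of second order in the semiclassical parameter.
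\end{abstract}

\tableofcontents

\section{Introduction}

Phase space volumes often do more than approximate spectral quantities: they bound them. A basic example concerns free fermions confined to an open set $\Omega\subset\R^d$ of finite measure. Let $A$ be a vector potential, $B=\dd A$ its magnetic field, and
\[
H^A_\Omega=(-i\nabla-A)^2
\]
the magnetic Laplacian on $L^2(\Omega)$ with Dirichlet boundary conditions. For $\gamma\geq0$ one asks whether
\begin{equation}\label{berezin}
\Tr\,(\Lambda-H^A_\Omega)_+^\gamma\leq L_{\gamma,d}\,|\Omega|\,\Lambda^{\gamma+d/2},
\qquad
L_{\gamma,d}:=\frac{\Gamma(\gamma+1)}{(4\pi)^{d/2}\,\Gamma(\gamma+1+d/2)},
\end{equation}
holds for all $\Lambda>0$. Here $t_+^0$ stands for the indicator function of $t>0$. The right-hand side is the phase space integral of $(\Lambda-|\xi-A(x)|^2)_+^\gamma$. It does not depend on the field, and by Weyl's law the constant cannot be lowered. The inequality becomes stronger as $\gamma$ decreases.

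For $A=0$, inequality \eqref{berezin} with $\gamma\geq1$ is due to Berezin \cite{Ber} and Li and Yau \cite{LY}. The case $\gamma=0$ is P\'olya's conjecture, which he proved for tiling domains \cite{Pol}. Laptev and Weidl \cite{LW} established \eqref{berezin} for \emph{arbitrary} fields when $\gamma\geq3/2$. This leads to the question which exponents are admissible for all magnetic fields. We answer it in the range $\gamma<1$.

\subsection{Comparison with constant fields}

Erd\H os, Loss and Vougalter \cite{ELV} proved \eqref{berezin} for constant fields and $\gamma\geq1$. Frank, Loss and Weidl \cite{FLW} showed that in $d=2$ constant fields violate it for every $\gamma<1$, and they found the optimal excess factor.

In odd dimensions constant fields do much less. The particle moves freely along the kernel of $B$, and integrating out this direction raises the order of a Riesz mean by $1/2$. By \cite{ELV}, the density of states therefore obeys the semiclassical bound for all $\gamma\geq1/2$, and by P\'olya's tiling argument so does every cube. To our knowledge, no counterexample to \eqref{berezin} with $\gamma\geq1/2$ was known in any odd dimension.

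The difference has a classical explanation. In a constant planar field all orbits close up, whereas in $d=3$ almost all of them are helices. We will bend the field so that a large family of orbits very nearly closes up.

\subsection{Main results}

\begin{thm}[Failure of the inequality below order one]\label{thm:domain}
Let $d\geq2$ and $0\leq\gamma<1$, and fix $\delta>0$ and $k\in\N_0$. Then there is $\kappa>1$ with the following property. For every non-empty open set $\Omega\subset\R^d$ of finite measure and every sufficiently large $\Lambda$, there is a smooth periodic vector potential $A$ on $\R^d$ such that
\[
\Tr\,(\Lambda-H^A_\Omega)_+^\gamma\geq\kappa\,L_{\gamma,d}\,|\Omega|\,\Lambda^{\gamma+d/2},
\]
and whose field satisfies $\|\partial^\alpha B\|_\infty\leq\delta\,\Lambda^{1+|\alpha|/2}$ for $|\alpha|\leq k$.
\end{thm}

Thus, in every dimension, the smallest exponent from which on \eqref{berezin} holds for all fields lies between $1$ and $3/2$. We do not decide what happens for $1\leq\gamma<3/2$.

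The theorem follows from a statement about the density of states. Let $A\in C^\infty(\R^d,\R^d)$ be $4\Z^d$-periodic, let $Q:=(-2,2)^d$, and put $P_h:=(-ih\nabla-A)^2$ on $L^2(\R^d)$. We define measures on $[0,\infty)$ by
\[
\nu_h(f):=\frac{h^d}{|Q|}\,\Tr\bigl(1_Q\,f(P_h)\,1_Q\bigr),
\qquad
\nu_0(f):=\frac1{(2\pi)^d}\int_{\R^d}f(|\xi|^2)\,\dd\xi .
\]
Their difference is $\mu_h:=\nu_h-\nu_0$, and the \emph{excess} of the Riesz mean is
\begin{equation}\label{excess}
E_h(\tau):=\int(\tau-\lambda)_+^\gamma\,\mu_h(\dd\lambda)
=\int(\tau-\lambda)_+^\gamma\,\nu_h(\dd\lambda)-L_{\gamma,d}\,\tau_+^{\gamma+d/2}.
\end{equation}

\begin{thm}[Size of the excess]\label{thm:dos}
Let $d\geq2$, $0\leq\gamma<1$ and $\varepsilon>0$. There are a smooth $4\Z^d$-periodic vector potential $A$, a sequence $h\to0$ and energies $\tau_h\in[1/2,2]$ such that
\[
E_h(\tau_h)\geq h^{1+\gamma+\varepsilon}.
\]
\end{thm}

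\begin{remark}
The following comparison is not used in the proofs. For a fixed smooth potential and $0\leq\gamma\leq2$, the standard asymptotics of Riesz means (see \cite{HR90}) take the form
\[
E_h(\tau)=-\frac{h^2}{6}\,\Bigl(\frac1{|Q|}\int_Q\sum_{j<l}B_{jl}^2\Bigr)\,\partial_\tau^2\bigl(L_{\gamma,d}\,\tau^{\gamma+d/2}\bigr)+\Ord(h^{1+\gamma}),
\qquad \tau\in[1/2,2].
\]
Hence the exponent in Theorem~\ref{thm:dos} is optimal up to $\varepsilon$. For $\gamma>1$ the negative first term dominates, so the theorem cannot be extended to such $\gamma$.
\end{remark}

The competition between an oscillating term of order $h^{1+\gamma}$ and a smooth term of order $h^2$ is an idea of Helffer and Robert \cite{HR90}. They used the harmonic oscillator to show that the Lieb--Thirring constant is not semiclassical for $\gamma<1$. No electric potential is available in \eqref{berezin}, so the closed orbits have to be produced by the field alone.

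We adjust the jet of a return map by perturbations supported near the orbit. This goes back to Klingenberg and Takens \cite{KT} and is familiar from multipole correction in accelerator optics \cite{WB}. Quasimodes and normal forms along a closed orbit are classical as well \cite{Ral,CdV,Gui}. What we add is an explicit purely magnetic ring in which all these jets can be made trivial, together with a positivity argument that needs no information about the other closed orbits.

\subsection{Structure}

In Section~\ref{sec:ring} we construct the field and show that $P_h$ has a large cluster of spectrum at energy $1$. In Section~\ref{sec:riesz} we prove that the excess is $\Ord(h^2)$ on average over energy windows of length $h$. Comparing the two facts gives Theorem~\ref{thm:dos}, and Theorem~\ref{thm:domain} follows by scaling. Two elementary lemmas are proved in the Appendix.

Constants $c,C>0$ may depend on $d$, $\gamma$ and the chosen potential, but never on $h$.

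\section{A magnetic ring with a degenerate closed orbit}\label{sec:ring}

The goal of this section is the following statement.

\begin{prop}[Spectral cluster]\label{prop:cluster}
Let $d\geq2$, let $N\geq3$ be an integer, and put $\eta:=4(d-1)/(N+1)$. There are a smooth $4\Z^d$-periodic vector potential $A$ and a sequence $h\to0$ along which
\[
\nu_h\bigl([1-Ch^2,\,1+Ch^2]\bigr)\geq c\,h^{1+\eta}.
\]
\end{prop}

\subsection{The field and its symbol}

Near the unit circle in the first coordinate plane, we write points of $\R^d$ as
\[
(\rho\cos s,\ \rho\sin s,\ x_2,\dots,x_{d-1}),\qquad \rho=1+x_1,
\]
with $s\in\Sone=\R/2\pi\Z$ and $x=(x_1,\dots,x_{d-1})$. The tube $|x|<1/2$ lies in $Q$. We take the frequencies
\begin{equation}\label{freq}
n_j:=(N+1)^{j-1},\qquad j=1,\dots,d-1,
\end{equation}
and set
\[
a(s,x):=-x_1-V(s,x),\qquad
V(s,x):=\frac12\sum_{j=1}^{d-1}n_j^2x_j^2+\sum_{k=3}^NV_k(s,x).
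\]
Each $V_k$ will be a real homogeneous polynomial of degree $k$ in $x$ whose coefficients are smooth functions on $\Sone$. The vector potential is the one-form $a\,\dd s$, multiplied by a smooth cutoff which equals $1$ for $|x|\leq1/4$ and is supported in $|x|<1/2$, and then extended periodically.

Multiplication by $\rho^{1/2}$ turns the Euclidean volume element into $\dd s\,\dd x$. With $D=-i\partial$, we have on $|x|\leq1/4$
\begin{equation}\label{conj}
\rho^{1/2}\,P_h\,\rho^{-1/2}=h^2D_x^2+\rho^{-2}(hD_s-a)^2-\frac{h^2}{4\rho^2}.
\end{equation}
Let $\sigma$ and $\xi$ be the variables dual to $s$ and $x$, and write $z=(x,\xi)$. The Weyl symbol of \eqref{conj} is $p-h^2/(4\rho^2)$, where
\[
p=|\xi|^2+\rho^{-2}(\sigma-a)^2 .
\]
Near the circle $\mathcal C:=\{z=0,\ \sigma=1\}$ in phase space it factorizes as
\begin{equation}\label{factor}
p-1=e\,q,
\end{equation}
with
\begin{align*}
e&:=\rho^{-2}\bigl(\sigma-a+\rho\sqrt{1-|\xi|^2}\bigr),\\
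q&:=\sigma-1+V(s,x)+(1+x_1)\bigl(1-\sqrt{1-|\xi|^2}\bigr).
\end{align*}
On $\mathcal C$ we have $e=2$. Moreover $q=q_0+\Ord(|z|^3)$, where
\[
q_0:=\sigma-1+K(z),\qquad K(z):=\frac12\sum_{j=1}^{d-1}\bigl(\xi_j^2+n_j^2x_j^2\bigr).
\]
Let $R_s$ be the linear Hamiltonian flow of $K$. As the $n_j$ are integers, $R_{2\pi}$ is the identity.

\subsection{Normal form}

A magnetic perturbation $V_k$ depends on the position only, but it must cancel terms which also involve the momentum. The choice \eqref{freq} makes this possible. We denote by $x(s;z)$ the position part of $R_sz$.

\begin{lem}\label{lem:span}
Let $k\leq N$, and let $W$ be a real homogeneous polynomial of degree $k$ in $z$. Then there is a $V_k$ as above with
\[
\int_0^{2\pi}V_k\bigl(s,x(s;z)\bigr)\,\dd s=W(z).
\]
\end{lem}

\begin{proof}
With $\zeta_j:=\frac12(x_j-i\xi_j/n_j)$ we have $x_j(s;z)=\zeta_je^{in_js}+\bar\zeta_je^{-in_js}$. For a multiindex $\alpha$ with $|\alpha|=k$, this gives
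\[
x(s;z)^\alpha=\sum_{\beta\leq\alpha}\binom\alpha\beta\,\zeta^\beta\,\bar\zeta^{\alpha-\beta}\,e^{is\,n\cdot(2\beta-\alpha)} .
\]
The entries of $\beta$ lie in $\{0,\dots,N\}$, so they are the digits of $n\cdot\beta$ in base $N+1$. For fixed $\alpha$ the frequencies in the sum are therefore distinct, and
\[
\int_0^{2\pi}e^{-is\,n\cdot(2\beta-\alpha)}\,x(s;z)^\alpha\,\dd s=2\pi\binom\alpha\beta\,\zeta^\beta\,\bar\zeta^{\alpha-\beta}.
\]
These monomials span all complex homogeneous polynomials of degree $k$ in $z$. We obtain a complex solution $V_k$ by linearity and take its real part.
\end{proof}

We use the Poisson bracket
\[
\{f,g\}=\partial_\sigma f\,\partial_sg-\partial_sf\,\partial_\sigma g+\partial_\xi f\cdot\partial_xg-\partial_xf\cdot\partial_\xi g,
\]
and write $\exp H_G$ for the time-one map of the vector field $H_G=\{G,\cdot\}$.

\begin{lem}[Trivial return map]\label{lem:normal}
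One can choose $V_3,\dots,V_N$ and real functions $G_k\in C_c^\infty(\Sone_s\times\R^{2(d-1)}_z)$ with $G_k=\Ord(|z|^k)$ such that
\[
\Phi:=\exp H_{G_3}\circ\dots\circ\exp H_{G_N}
\]
satisfies $q\circ\Phi=q_0+\Ord(|z|^{N+1})$ near $\mathcal C$.
\end{lem}

\begin{proof}
\textbf{Step 1: Shape of the transformations.}
The $G_k$ do not depend on $\sigma$ and vanish at least to third order at $z=0$. Any composition of their time-one maps thus has the form
\begin{equation}\label{shape}
(s,\sigma,z)\mapsto\bigl(s,\ \sigma+\Ord(|z|^3),\ z+\Ord(|z|^2)\bigr),
\end{equation}
with error terms that depend on $(s,z)$ only. In particular it fixes $\mathcal C$ pointwise, and it changes $V_j$ only by $\Ord(|z|^{j+1})$.

\medskip\noindent
\textbf{Step 2: Choice of $V_k$.}
Suppose that $V_j$ and $G_j$ have been chosen for $j<k$ so as to remove all terms of degrees $3,\dots,k-1$. Let $\Phi'$ be the composition constructed so far. By \eqref{shape},
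\[
q\circ\Phi'=q_0+W_k(s,z)+V_k(s,x)+\Ord(|z|^{k+1}),
\]
where $W_k$ is homogeneous of degree $k$ in $z$ and does not depend on $V_k,\dots,V_N$. Lemma~\ref{lem:span} provides a $V_k$ for which $F:=W_k+V_k$ satisfies
\begin{equation}\label{mean}
\int_0^{2\pi}F(s,R_sz)\,\dd s=0\qquad\text{for all }z.
\end{equation}

\medskip\noindent
\textbf{Step 3: Choice of $G_k$.}
For $z$ near $0$ we set
\[
G_k(s,z):=\int_0^sF(t,R_{t-s}z)\,\dd t,
\]
and we cut this function off for larger $z$. By \eqref{mean} and $R_{2\pi}=\mathrm{id}$, it is $2\pi$-periodic in $s$. It solves $\{q_0,G_k\}=F$ near $z=0$, so that
\[
(q_0+F)\circ\exp H_{G_k}=q_0+F+\{G_k,q_0\}+\Ord(|z|^{2k-2})=q_0+\Ord(|z|^{2k-2}).
\]
Since $2k-2\geq k+1$, the terms of degree $k$ are gone. This completes the induction.
\end{proof}

\subsection{Quasimodes}

We use the semiclassical Weyl quantization $\Op$ on $L^2(\Sone\times\R^{d-1})$, with symbols that are periodic in $s$. Let $\mathcal S$ be the class of smooth symbols that are bounded together with all their derivatives. We need the following standard facts \cite[Chapters 4, 5 and 11]{Zw}, in which the errors are measured in operator norm.
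\begin{enumerate}
\item[(W1)] Symbols in $\mathcal S$ give uniformly bounded operators, and
\[
\Op(f)\Op(g)=\Op\bigl(fg+\tfrac h{2i}\{f,g\}\bigr)+\Ord(h^2).
\]
The same formula holds if $f$ is the symbol of a differential operator with bounded smooth coefficients and $g$ has compact support.
\item[(W2)] If $f,G\in\mathcal S$, $G$ is real and $U=e^{-i\Op(G)/h}$, then
\[
U^*\Op(f)\,U=\Op(f\circ\exp H_G)+\Ord(h^2).
\]
\end{enumerate}
The absence of an error of order $h$ in (W2) is essential below.

\begin{proof}[Proof of Proposition~\ref{prop:cluster}]
We take the potential provided by Lemma~\ref{lem:normal}. Put $|n|:=\sum_jn_j$, and let $h$ run through the values for which $1/h-|n|/2$ is a large integer. We set
\[
r:=h^{2/(N+1)},
\]
so that $r^{N+1}=h^2$ and, because $N\geq3$, $h\leq r^2\leq1$.

\medskip\noindent
\textbf{Step 1: Exact solutions of the model.}
Let $\psi_\alpha$, $\alpha\in\N_0^{d-1}$, be the Hermite eigenfunctions of $\Op(K)$, with eigenvalues $h(n\cdot\alpha+|n|/2)$. The numbers
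\[
\ell_\alpha:=1/h-|n|/2-n\cdot\alpha
\]
are integers, and $u_\alpha:=e^{i\ell_\alpha s}\psi_\alpha(x)$ solves $\Op(q_0)u_\alpha=0$. Define
\begin{equation}\label{model}
\mathcal E:=\operatorname{span}\{u_\alpha:\ |\alpha|\leq r^2/h\}.
\end{equation}
Then $\dim\mathcal E\geq c\,(r^2/h)^{d-1}=c\,h^{1-d+\eta}$. By Lemma~\ref{lem:vanish}, a symbol that vanishes to order $k$ on $\mathcal C$ acts on $\mathcal E$ with norm $\Ord(r^k)$.

\medskip\noindent
\textbf{Step 2: Removing the elliptic factor.}
Let $\widetilde P$ be a differential operator on $\Sone\times\R^{d-1}$ whose coefficients are bounded with all derivatives and which equals $\rho^{1/2}(P_h-1)\rho^{-1/2}$ on $|x|\leq1/4$.

Choose a phase space cutoff $\theta$ which equals $1$ near $\mathcal C$. We take its support compact and so small that \eqref{factor}, $e>1$ and $|x|<1/8$ hold on it. Let $\chi_0(x)$ be a smooth function which equals $1$ for $|x|\leq1/8$ and is supported in $|x|<1/4$. Put
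\[
b_\pm:=\theta\,e^{\pm1/2},\qquad \tilde q:=\theta q .
\]
Near $\mathcal C$ we have $(p-1)b_-=b_+\tilde q$ and
\[
\{p,b_-\}=e\,\{q,e^{-1/2}\}=\{e^{1/2},q\}=\{b_+,\tilde q\}.
\]
Inserting $\chi_0$ in front of $\Op(b_-)$ changes the symbol by a rapidly decreasing term of size $\Ord(h^\infty)$. Hence (W1) gives
\begin{equation}\label{intertwine}
\widetilde P\,\chi_0\,\Op(b_-)=\Op(b_+)\,\Op(\tilde q)+\Op(f_0+hf_1)+\Ord(h^2),
\end{equation}
where $f_0$ and $f_1$ are smooth, have compact support and vanish near $\mathcal C$.

\medskip\noindent
\textbf{Step 3: The quasimodes.}
Let $U:=e^{-i\Op(G_3)/h}\cdots e^{-i\Op(G_N)/h}$. By (W2),
\[
U^*\Op(f)\,U=\Op(f\circ\Phi)+\Ord(h^2)\qquad\text{for }f\in\mathcal S.
\]
For $u\in\mathcal E$ we define
\[
v:=\chi_0\,\Op(b_-)\,Uu .
\]
This function is smooth and supported in $|x|<1/4$.

The symbols $\tilde q\circ\Phi-q_0$, $f_0\circ\Phi$ and $f_1\circ\Phi$ vanish to order $N+1$ on $\mathcal C$, and $\Op(q_0)u=0$. Thus \eqref{intertwine} and Lemma~\ref{lem:vanish} yield
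\[
\|\widetilde Pv\|\leq C\,(r^{N+1}+h^2)\,\|u\|\leq Ch^2\|u\|.
\]
The symbol $(b_--2^{-1/2})\circ\Phi$ vanishes on $\mathcal C$, so the same lemma gives
\[
\|v\|=\bigl(2^{-1/2}+\Ord(r)\bigr)\|u\| .
\]
For small $h$ the functions $\rho^{-1/2}v$ therefore form a space $\mathcal F\subset C_c^\infty(Q)$ with
\begin{equation}\label{quasi}
\dim\mathcal F\geq c\,h^{1-d+\eta},\qquad
\|(P_h-1)\varphi\|\leq Ch^2\|\varphi\|\quad\text{for all }\varphi\in\mathcal F.
\end{equation}

\medskip\noindent
\textbf{Step 4: Counting.}
The Floquet fibers of $P_h$ are its realizations on $Q$ with quasiperiodic boundary conditions, and $\mathcal F$ lies in the domain of each of them. By \eqref{quasi} and the spectral theorem, every fiber has at least $\dim\mathcal F$ eigenvalues in $[1-Ch^2,1+Ch^2]$. The measure $\nu_h$ is $h^d/|Q|$ times the average of the eigenvalue counting measures of the fibers. This proves the claim.
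\end{proof}

\section{Application to Riesz means}\label{sec:riesz}

\subsection{The excess on average}

In this subsection $A$ is any smooth $4\Z^d$-periodic vector potential. The diamagnetic inequality gives $\nu_h(e^{-t\lambda})\leq(4\pi t)^{-d/2}$, and hence
\begin{equation}\label{growth}
\nu_h([0,\lambda])\leq C\lambda^{d/2},\qquad |E_h(\tau)|\leq C\,\tau_+^{\gamma+d/2}.
\end{equation}

We use two classical results of semiclassical analysis \cite{HR83}, \cite[Chapters III and V]{Rob}, \cite[Chapters 8--12]{DS}. They apply because
\[
\nu_h(f)=h^d\,|Q|^{-1}\,\Tr\bigl(g\,f(P_h)\bigr)
\]
for any $g\in C_c^\infty(\R^d)$ whose $4\Z^d$-translates sum to $1$. We write $\vartheta_h(t):=h^{-1}\vartheta(t/h)$ and $\langle\tau\rangle:=(1+\tau^2)^{1/2}$.
\begin{enumerate}
\item[(S1)] For $f\in C_c^\infty(\R)$ we have $\mu_h(f)=\Ord(h^2)$.
\item[(S2)] There is $T>0$ with the following property. Let $\chi\in C_c^\infty((1/2,3/2))$, and let $\vartheta$ be a Schwartz function whose Fourier transform is supported in $(-T,T)$. Then there are $c_0,c_1\in C_c^\infty(\R)$ such that, uniformly in $\tau\in\R$,
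\[
\bigl((\chi\nu_h)*\vartheta_h\bigr)(\tau)=c_0(\tau)+h\,c_1(\tau)+\Ord\bigl(h^2\langle\tau\rangle^{-3}\bigr).
\]
\end{enumerate}
Statement (S1) is the functional calculus. The Weyl symbol of $P_h$ is exactly $|\xi-A|^2$, so that of $f(P_h)$ is $f(|\xi-A|^2)+\Ord(h^2)$. The shift $\xi\mapsto\xi+A$ then removes the potential from the trace.

Statement (S2) is the short-time trace expansion at non-critical energies. Its hypothesis holds because $\nabla_\xi|\xi-A|^2\neq0$ wherever $|\xi-A|^2>0$.

From now on we fix an even Schwartz function $\vartheta\geq0$ as in (S2), with $\int\vartheta=1$ and $\vartheta>0$ on $[-1,1]$. A multiple of the square of the Fourier transform of a narrow, even, non-negative bump function will do.

\begin{lem}\label{lem:average}
For $0\leq\gamma<1$ we have $(E_h*\vartheta_h)(1)=\Ord(h^2)$.
\end{lem}

\begin{proof}
Choose $\chi$ as in (S2) with $\chi=1$ near $1$, and put $k_\gamma(t):=t_+^\gamma$. Then $E_h=k_\gamma*\mu_h$, and we split $\mu_h=\chi\mu_h+(1-\chi)\mu_h$.

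\medskip\noindent
\textbf{Step 1: Energies near $1$.}
The measure $\chi\nu_0$ has a smooth density with compact support, so it also has an expansion as in (S2). Therefore
\[
(\chi\mu_h)*\vartheta_h=e_0+h\,e_1+\Ord\bigl(h^2\langle\tau\rangle^{-3}\bigr),\qquad e_0,e_1\in C_c^\infty(\R).
\]
Integrate this identity against $f\in C_c^\infty(\R)$. As $\vartheta$ is even, $f*\vartheta_h=f+\Ord(h^2)$ uniformly. The left-hand side thus becomes $\mu_h(\chi f)+\Ord(h^2)$, which is $\Ord(h^2)$ by (S1). It follows that $e_0=e_1=0$. Since $k_\gamma(1-\tau)\langle\tau\rangle^{-3}$ is integrable,
\[
\bigl(k_\gamma*(\chi\mu_h)*\vartheta_h\bigr)(1)=\Ord(h^2).
\]

\medskip\noindent
\textbf{Step 2: The other energies.}
For $\lambda\geq0$ at a fixed positive distance from $1$,
\[
(k_\gamma*\vartheta_h)(1-\lambda)=(1-\lambda)_+^\gamma+\Ord\bigl(h^2\langle\lambda\rangle^{-d}\bigr).
\]
For $\lambda<1$ this is Taylor's formula, and for $\lambda>1$ it follows from the rapid decay of $\vartheta$. By \eqref{growth}, the error term contributes $\Ord(h^2)$ after integration against $(1-\chi)\mu_h$. On $[0,\infty)$ the function $(1-\chi(\lambda))(1-\lambda)_+^\gamma$ agrees with an element of $C_c^\infty(\R)$. By (S1), the main term contributes $\Ord(h^2)$ as well.
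\end{proof}

\subsection{A cluster forces a positive excess}

A function with a small average can have large negative values only if it also has large positive ones. This lets us ignore all closed orbits other than the one we have constructed.

\begin{proof}[Proof of Theorem~\ref{thm:dos}]
Choose $N\geq3$ so large that $\eta=4(d-1)/(N+1)$ satisfies
\begin{equation}\label{eta}
3\eta<\min\{\varepsilon,\,1-\gamma\}.
\end{equation}
Take $A$ and the sequence $h\to0$ from Proposition~\ref{prop:cluster}, and set
\[
M_h:=\sup_{1/2\leq\tau\leq2}\bigl(E_h(\tau)\bigr)_+ .
\]

\medskip\noindent
\textbf{Step 1: An $L^1$ bound near energy $1$.}
On $[1/2,2]$ we have $|E_h|\leq2M_h-E_h$. Also $\vartheta_h\geq0$ everywhere, and $\vartheta_h\geq c/h$ on $[-h,h]$. By \eqref{growth}, the complement of $[1/2,2]$ contributes $\Ord(h^\infty)$ to $(E_h*\vartheta_h)(1)$. Lemma~\ref{lem:average} therefore gives
\begin{equation}\label{L1}
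\int_{|\tau-1|\leq h}|E_h(\tau)|\,\dd\tau
\leq Ch\int_{1/2}^2\bigl(2M_h-E_h(\tau)\bigr)\,\vartheta_h(1-\tau)\,\dd\tau
\leq C\,(hM_h+h^3).
\end{equation}

\medskip\noindent
\textbf{Step 2: Testing the cluster.}
Fix $f\in C_c^\infty((-2,2))$ with $0\leq f\leq1$ and $f=1$ on $[-1,1]$. Put
\[
w:=c_*\,h^{1+\eta},\qquad f_w(\lambda):=f\Bigl(\frac{\lambda-1}w\Bigr).
\]
Since $0<\eta<1$, we have $Ch^2\leq w\leq h/2$ for small $h$. Proposition~\ref{prop:cluster} gives $\nu_h(f_w)\geq c\,h^{1+\eta}$, while $\nu_0(f_w)\leq Cw$. If the constant $c_*>0$ is small enough, then
\begin{equation}\label{lower}
\mu_h(f_w)\geq w .
\end{equation}

\medskip\noindent
\textbf{Step 3: Expressing the test through the excess.}
Let $k$ be the function associated with $f$ in Lemma~\ref{lem:abel}. By scaling and Fubini's theorem,
\[
\mu_h(f_w)=w^{-1-\gamma}\int_0^{1+2w}E_h(\tau)\,k\Bigl(\frac{\tau-1}w\Bigr)\,\dd\tau .
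\]
We split the range of integration into three parts.
\begin{itemize}
\item On $|\tau-1|\leq2w$ we use the boundedness of $k$ and \eqref{L1}. The contribution is at most $Cw^{-1-\gamma}(hM_h+h^3)$.
\item On $[1/2,1-2w]$ we have $k\geq0$ and $E_h\leq M_h$. As $k$ is integrable, the contribution is at most $Cw^{-\gamma}M_h\leq Cw^{-1-\gamma}hM_h$.
\item On $[0,1/2]$ we have $w^{-1-\gamma}\,|k((\tau-1)/w)|\leq Cw$. By (S1), $\nu_h$ converges vaguely to $\nu_0$, which has no atoms. So $E_h\to0$ pointwise, and $E_h$ is uniformly bounded on this interval by \eqref{growth}. The contribution is $o(w)$.
\end{itemize}
Together with \eqref{lower}, this shows $w^{2+\gamma}\leq C(hM_h+h^3)$ for small $h$. Consequently
\[
M_h\geq c\,h^{(1+\eta)(2+\gamma)-1}-Ch^2\geq c\,h^{1+\gamma+3\eta}-Ch^2 .
\]
By \eqref{eta}, the right-hand side exceeds $2h^{1+\gamma+\varepsilon}$ for small $h$. This yields the energies $\tau_h$.
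\end{proof}

\subsection{Passage to open sets}

\begin{proof}[Proof of Theorem~\ref{thm:domain}]
By Theorem~\ref{thm:dos} there is a potential $A$ such that, for arbitrarily small $h$, some $\tau\in[1/2,2]$ has $E_h(\tau)>0$. We fix $h$ so small that
\begin{equation}\label{small}
h^{1+|\alpha|}\,2^{1+|\alpha|/2}\,\|\partial^\alpha\dd A\|_\infty\leq\delta\qquad\text{for }|\alpha|\leq k .
\end{equation}
Then we choose $\kappa'>\kappa>1$ with
\[
\int(\tau-\lambda)_+^\gamma\,\nu_h(\dd\lambda)>\kappa'\,L_{\gamma,d}\,\tau^{\gamma+d/2}.
\]

\medskip\noindent
\textbf{Step 1: Cubes.}
Write $P_h^O$ for the Dirichlet realization of $P_h$ on an open set $O$, and let $Q_m:=(0,4m)^d$. The eigenvalue counting measures of $P_h^{Q_m}$, multiplied by $h^d/|Q_m|$, converge vaguely to $\nu_h$ as $m\to\infty$ \cite{DIM}. The function $(\tau-\cdot)_+^\gamma$ is non-negative and lower semicontinuous, also for $\gamma=0$. Hence we can fix $m$ such that
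\[
\Tr\,(\tau-P_h^{Q_m})_+^\gamma\geq\kappa'\,h^{-d}\,L_{\gamma,d}\,|Q_m|\,\tau^{\gamma+d/2}.
\]

\medskip\noindent
\textbf{Step 2: Dilates of $\Omega$.}
As $\ell\to\infty$, the cubes $Q_m+4mj$, $j\in\Z^d$, that lie in $\ell\Omega$ fill a fraction $1-o(1)$ of its volume. By periodicity and Dirichlet bracketing,
\[
\Tr\,(\tau-P_h^{\ell\Omega})_+^\gamma\geq\kappa\,h^{-d}\,L_{\gamma,d}\,\ell^d\,|\Omega|\,\tau^{\gamma+d/2}
\]
for all sufficiently large $\ell$.

\medskip\noindent
\textbf{Step 3: Rescaling.}
The operator $P_h^{\ell\Omega}$ is unitarily equivalent to $(h/\ell)^2H^{A_\ell}_\Omega$, where $A_\ell(x):=(\ell/h)\,A(\ell x)$. For a given large $\Lambda$ we choose $\ell$ such that $\Lambda=\tau\ell^2/h^2$. The last inequality then reads
\[
\Tr\,(\Lambda-H^{A_\ell}_\Omega)_+^\gamma\geq\kappa\,L_{\gamma,d}\,|\Omega|\,\Lambda^{\gamma+d/2}.
\]
Finally,
\[
\|\partial^\alpha\dd A_\ell\|_\infty=\frac{\ell^{2+|\alpha|}}h\,\|\partial^\alpha\dd A\|_\infty\leq\delta\,\Lambda^{1+|\alpha|/2}
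\]
by \eqref{small} and $\tau\geq1/2$.
\end{proof}

\appendix

\section{Symbols that vanish on the orbit}

We keep the notation of Section~\ref{sec:ring} and write $y=(x,\xi,\sigma-1)$, so that $\mathcal C=\{y=0\}$.

\begin{lem}\label{lem:vanish}
Let $k\geq1$, and let $f(s,y)$ be a smooth symbol all of whose derivatives are $\Ord(\langle y\rangle^k)$. Assume that the derivatives of $f$ of order less than $k$ vanish on $\mathcal C$. If $h\leq r^2\leq1$, then
\[
\|\Op(f)u\|\leq Cr^k\|u\|
\]
for all $u$ in the space $\mathcal E$ defined in \eqref{model}.
\end{lem}

\begin{proof}
We can write $f=\sum_{|\beta|=k}f_\beta\,y^\beta$ with $f_\beta\in\mathcal S$. Near $\mathcal C$ this is Taylor's formula. Away from $\mathcal C$ we take $f_\beta=f\,y^\beta/\sum_{|\beta'|=k}y^{2\beta'}$, and we join the two representations with a partition of unity.

As $y_j$ is affine, the identity
\[
\Op(g\,y_j)=\Op(g)\,\Op(y_j)-\tfrac h{2i}\,\Op(\{g,y_j\})
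\]
is exact. Repeated use of it expresses $\Op(f)$ as a finite sum of terms
\[
h^j\,\Op(g)\,\Op(y_{i_1})\cdots\Op(y_{i_l}),\qquad g\in\mathcal S,\quad 2j+l\geq k .
\]
The operator $hD_s-1$ commutes with all $\Op(y_i)$ and preserves $\mathcal E$. It acts on $u_\alpha$ as multiplication by $-h(n\cdot\alpha+|n|/2)=\Ord(r^2)$.

The operators $x_i$ and $hD_{x_i}$ are $\sqrt h$ times linear combinations of creation and annihilation operators. They raise $|\alpha|$ by at most one, and they have norm at most $C\sqrt{h(L+1)}$ on states with $|\alpha|\leq L$. Hence a product of $l$ factors $\Op(y_i)$ has norm $\Ord(r^l)$ on $\mathcal E$. Since $h^j\leq r^{2j}$, each term is $\Ord(r^k)$.
\end{proof}

\section{Inversion of the Riesz mean}

\begin{lem}\label{lem:abel}
Let $0\leq\gamma<1$ and $0\leq f\in C_c^\infty((-2,2))$, and define
\[
k(t):=\frac1{\Gamma(1+\gamma)\,\Gamma(1-\gamma)}\int_t^\infty f''(u)\,(u-t)^{-\gamma}\,\dd u .
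\]
Then
\[
f(\lambda)=\int(t-\lambda)_+^\gamma\,k(t)\,\dd t\qquad\text{for all }\lambda\in\R.
\]
Moreover $|k(t)|\leq C\langle t\rangle^{-2-\gamma}$, $k=0$ on $[2,\infty)$, and $k\geq0$ on $(-\infty,-2]$.
\end{lem}

\begin{proof}
Euler's beta integral gives
\[
\int_\lambda^u(t-\lambda)^\gamma(u-t)^{-\gamma}\,\dd t=\Gamma(1+\gamma)\,\Gamma(1-\gamma)\,(u-\lambda).
\]
By Fubini's theorem, the integral in the statement equals $\int_\lambda^\infty f''(u)(u-\lambda)\,\dd u=f(\lambda)$.

It is clear that $k$ is locally bounded and vanishes on $[2,\infty)$. For $t\leq-2$, two integrations by parts give
\[
k(t)=\frac{\gamma(\gamma+1)}{\Gamma(1+\gamma)\,\Gamma(1-\gamma)}\int f(u)\,(u-t)^{-2-\gamma}\,\dd u .
\]
This shows both the sign and the decay.
\end{proof}

\end{document}
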